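\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[top=2cm,bottom=1.8cm,inner=2.2cm,outer=2.2cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\=}{\coloneqq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
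\newcommand{\cV}{\mathcal{V}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\card}{\operatorname{card}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Long-range order and turbulent ground states]{Long-range order and turbulent ground states:\\ a sharp threshold for Dini potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For potentials on the full shift with variations $O(n^{-\alpha})$, we determine when ground states can be robustly free of long-range order. If $\alpha<2$, there is an open set of potentials all of whose ergodic maximizing measures are weakly mixing. If $\alpha\geq2$, a dense set of potentials has a unique maximizing measure for which every word frequency gives a continuous eigenvalue. For every $\alpha>1$, we show that linearly recurrent ground states are dense, and that the best fluctuation exponent attainable on a dense set is $\max\{0,\,1-\alpha/2\}$.
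\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the amount of order that optimization forces on a ground state when periodicity can no longer be expected.

For H\"older potentials over an expanding map, the maximizing measure is typically periodic \cite{Co16}. Jiang, Li, and Sun \cite{JLS26} recently showed that this property, known as Typical Periodic Optimization (TPO), breaks down at Dini regularity. The ground state in their example is the Fibonacci quasicrystal. It has pure point spectrum, so it is still a crystal from the point of view of diffraction. This leaves the question underlying TPO unanswered: can long-range order of \emph{some} kind always be produced by a small perturbation of the potential? We answer it for every power-law decay of the variations.

Let $(\Sigma,\sigma)$ be the full shift on $\Sigma\=\{0,\,1\}^{\N}$. For $\alpha>0$, let $H_\alpha$ be the Banach space of functions $\phi\colon\Sigma\to\R$ with $\var_n\phi=O(n^{-\alpha})$. This is the space $H^{\omega_\alpha}(\Sigma,\R)$ of \cite{JLS26}, and its modulus of continuity satisfies the Dini condition exactly when $\alpha>1$. We call an ergodic measure \emph{turbulent} if it is weakly mixing and nonatomic. Otherwise we say that it has \emph{long-range order}; this means that it has an eigenvalue different from $1$ or is supported on a fixed point. In a turbulent state, no local observable has a Bragg peak other than the trivial one.

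\begin{theorem*}[Threshold for long-range order]
Let $\alpha>0$. Then the following hold:
\begin{enumerate}
\smallskip
\item The potentials having an ergodic maximizing measure with long-range order are dense in $H_\alpha$ if and only if $\alpha\geq2$.
\smallskip
\item If $\alpha>1$, then the potentials having a unique maximizing measure, supported on a linearly recurrent subshift, are dense in $H_\alpha$.
\end{enumerate}
\end{theorem*}

Statement~(i) combines Theorems~\ref{t: turbulence} and~\ref{t: order}~(ii) below, and statement~(ii) is part of Theorem~\ref{t: order}. By (i), TPO cannot be rescued for Dini potentials by counting quasicrystals as crystals. Statement~(ii) is a weaker form of it that does survive for every $\alpha>1$.

\subsection{Backgrounds}

The expectation that typical maximizing measures are periodic goes back to Hunt and Ott \cite{HO96} and Yuan and Hunt \cite{YH99}; see the survey \cite{Je19}. Its topological form was proved for Lipschitz potentials by Contreras \cite{Co16} and by Huang, Lian, Ma, Xu, and Zhang \cite{HLMXZ}. Its probabilistic form was proved by Gao, Shen, and Zhang \cite{GSZ25} for smooth potentials over analytic expanding circle maps, and by Hao, Koval, and Li \cite{HKL26} for Lipschitz potentials over subshifts of finite type. In the other direction, \cite[Section~3]{JLS26} shows that for each $\alpha\in(0,2)$, the Fibonacci measure is maximizing on an open subset of $H_\alpha$.

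In statistical mechanics, the corresponding question is the crystal problem (cf.~\cite{Ra87}), and long-range order is commonly defined through the eigenvalues of the translation (cf.~\cite{EM92}). Ruelle \cite{Ru82} asked whether there are \emph{turbulent crystals}, that is, low-temperature phases with continuous diffraction. Particular interactions with disordered ground states were constructed by Radin \cite{Ra91} and by Berend and Radin \cite{BR93}. For merely continuous potentials, a theorem of Morris \cite{Mo10} implies that the generic ground state is weakly mixing, as pointed out by van Enter and Mi\k{e}kisz \cite{EM20}. That disorder is fragile, since potentials with periodic ground states are dense in the uniform norm. We are not aware of an earlier example of an open set of Dini potentials with only turbulent ground states.

\subsection{Order and turbulence of ground states}

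Our results have a quantitative form. For an invariant measure $\mu$ and a word $v$, define the \emph{discrepancy}
\begin{equation*}
\Delta_v(\mu,n)\=\max\bigl\{\abs{S_j\one_{[v]}(x)-j\mu[v]}:x\in\supp\mu,\,1\leq j\leq n\bigr\}.
\end{equation*}
Boundedness of such fluctuations is closely related to the strict boundary condition, which Mi\k{e}kisz \cite{Mi97} connected with the stability of ground states; see also \cite{Mi26}. We prove:

\begin{thmx}[Robust turbulence]\label{t: turbulence}
Let $\alpha\in(0,2)$ and $\theta\in(0,1-\alpha/2)$. There exist a nonempty open set $\cU\subseteq H_\alpha$ and a constant $c>0$ such that the following hold for every potential in $\cU$:
\begin{enumerate}
\smallskip
\item Every ergodic maximizing measure is turbulent.
\smallskip
\item Every maximizing measure $\mu$ satisfies $\Delta_0(\mu,n)\geq cn^\theta$ for all $n\geq2$.
\end{enumerate}
\end{thmx}

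For $\alpha>1$, Theorem~\ref{t: turbulence} cannot be obtained by stabilizing one measure, as is done in \cite{JLS26}, because an ergodic measure that is maximizing on an open set has long-range order (see Remark~\ref{r: stable}). The ground state must change with the potential and remain turbulent through every change.

A subshift $K$ is \emph{linearly recurrent} if there exists $C\in\N$ such that for every $n\in\N$, each word of $K$ of length $Cn$ contains every word of $K$ of length $n$. Periodic orbits are linearly recurrent.

\begin{thmx}[Density of linear recurrence and of long-range order]\label{t: order}
Let $\alpha>1$. There is a dense subset of $H_\alpha$ in which every potential has a unique maximizing measure $\mu$, the subshift $K\=\supp\mu$ is linearly recurrent, and the following hold:
\begin{enumerate}
\smallskip
\item If $\alpha<2$, then there exists $\theta<1-\alpha/2$, depending on the potential, such that $\Delta_v(\mu,n)=O\bigl(n^\theta\bigr)$ for every word $v$.
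\smallskip
\item If $\alpha\geq2$, then for every word $v$ there exists $U\in C(K,\R)$ with $\one_{[v]}-\mu[v]=U-U\circ\sigma$ on $K$. In particular, $\Delta_v(\mu,n)$ is bounded in $n$, and $e^{2\pi iU}$ is a continuous eigenfunction with eigenvalue $e^{2\pi i\mu[v]}$.
\end{enumerate}
\end{thmx}

Aperiodic linearly recurrent systems are never strongly mixing (cf.~\cite{CDHM03}). So for $\alpha>1$, weak mixing cannot be improved to mixing in Theorem~\ref{t: turbulence}. The discrepancy bounds of the two theorems also match:

\begin{thmx}[Sharp fluctuation exponent]\label{t: exponent}
Let $\alpha>1$ and $\theta\geq0$. The potentials having a maximizing measure $\mu$ with $\Delta_v(\mu,n)=O\bigl(n^\theta\bigr)$ for every word $v$ are dense in $H_\alpha$ if and only if $\theta\geq1-\alpha/2$.
\end{thmx}

Theorem~\ref{t: order} is a density statement, which is what is needed to exclude robust turbulence. We do not claim that its conclusions hold generically or prevalently. The potentials in Theorem~\ref{t: turbulence} correspond to many-body interactions, and we do not claim that the spectrum of their ground states is absolutely continuous.

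\subsection{Overview of proofs}

\begin{enumerate}[leftmargin=4em]
\item[\textbf{Part a:}]\emph{Robust turbulence (Theorem~\ref{t: turbulence})}.
\begin{enumerate}[leftmargin=3em]
\smallskip
\item[\textbf{Step a.1:}]\emph{(A tree of substitutions)}. Each pair of words $(A,B)$ has many children, which are pairs of concatenations of $\lambda$ copies of $A$ and $B$ in different proportions. Every infinite branch gives a weakly mixing system, by the classical argument of Chacon \cite{Ch69} (cf.~\cite{DK78}).
\smallskip
\item[\textbf{Step a.2:}]\emph{(Control of the field)}. A perturbation of the potential creates a field that favors $A$ or $B$. Left alone, this field would break the hierarchy at a larger scale. We give the children energies tangent to a concave parabola, so that any child that is nearly optimal also nearly cancels the field. The cancellation is accurate enough to be iterated when $\alpha<2$. This covering mechanism resembles that of blenders \cite{BD96}.
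\end{enumerate}
\smallskip
\item[\textbf{Part b:}]\emph{Linear recurrence and order (Theorem~\ref{t: order})}.
\begin{enumerate}[leftmargin=3em]
\smallskip
\item[\textbf{Step b.1:}]\emph{(Convex perturbation)}. We add to $\int\!\phi\dd\nu$ a small strictly convex function of the word frequencies at every dyadic scale, maximize, and linearize at the maximizer. The idea is that of farthest points \cite{As66}; compare the nonlinear formalism of \cite{BKL23}. For the resulting potential, any deviation from the ground state has an energy cost at all scales at once.
\smallskip
\item[\textbf{Step b.2:}]\emph{(Return times)}. The cutting and locking arguments of \cite{YH99,Co16,HLMXZ} either produce a periodic ground state or show that nearly optimal periodic orbits contain long repetitions. In the second case, Step~b.1 forces linear recurrence.
\smallskip
\item[\textbf{Step b.3:}]\emph{(Extrapolation)}. A deviation of frequencies at a large scale can be amplified into a deviation at each smaller scale. Adding up the costs gives an exponent strictly below $1-\alpha/2$, which also settles the critical case $\alpha=2$.
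\end{enumerate}
\end{enumerate}

\subsection{Organization of the article}

Section~\ref{s: turbulence} contains the construction and the proof of Theorem~\ref{t: turbulence}. Section~\ref{s: recurrence}, which is independent of it, produces linearly recurrent ground states. In Section~\ref{s: order}, we estimate their discrepancy and prove Theorems~\ref{t: order} and~\ref{t: exponent}.

\subsection{Notation}

We write $\N\=\{1,\,2,\,\ldots\}$ and $\Dy\=\{1,\,2,\,4,\,8,\,\ldots\}$. For $x\in\Sigma$, put $x|_n\=x_1\ldots x_n$. A word $W$ has length $\abs{W}$ and defines the cylinder $[W]$, the periodic point $W^\infty$, and the invariant probability measure $\nu_W$ on the orbit of $W^\infty$. For a subshift $K$, the set of its words is $\fL(K)$, and $\fL_n(K)$ consists of those of length $n$.

Let $\cM$ be the set of $\sigma$-invariant Borel probability measures on $\Sigma$. For a continuous function $\phi$, set $S_n\phi\=\sum_{i=0}^{n-1}\phi\circ\sigma^i$ and $Q(\phi)\=\max_{\nu\in\cM}\int\!\phi\dd\nu$. A measure attaining this maximum is called a \emph{maximizing measure} or a \emph{ground state}. The norm of $H_\alpha$ is
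\begin{equation*}
\norm{\phi}_\alpha\=\norm{\phi}_\infty+\sup_{n\geq0}(n+1)^\alpha\var_n\phi,\quad\text{ where }\var_n\phi\=\sup\{\abs{\phi(x)-\phi(y)}:x|_n=y|_n\}.
\end{equation*}
Let $\lambda\geq2$ and $r\geq1$ be integers. If $f_k$ depends only on the first $r\lambda^k$ coordinates and $\norm{f_k}_\infty\leq\lambda^{-\alpha k}$ for each $k\geq0$, then
\begin{equation}\label{e: synthesis}
\Bigl\|\sum_{k\geq0}f_k\Bigr\|_\alpha\leq C(\alpha,\lambda,r),
\end{equation}
since only the terms with $r\lambda^k>n$ contribute to the $n$-th variation.

\section{Robust turbulence below the threshold}\label{s: turbulence}

This section is devoted to Theorem~\ref{t: turbulence}. We define a hierarchy of tiles in Subsection~\ref{ss: tiles} and the potential in Subsection~\ref{ss: potential}. The main estimate is in Subsection~\ref{ss: field}, and the maximizing measures are described in Subsection~\ref{ss: structure}.

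Fix $\alpha\in(0,2)$ and $\theta\in(0,1-\alpha/2)$. Choose $\xi>0$ with $\theta<\frac{\xi}{1+\xi}<1-\frac\alpha2$. For $N\in\N$, set
\begin{equation*}
D\=\bigl\lceil N^\xi\bigr\rceil,\qquad\lambda\=(2N+2)D+1,\qquad\kappa\=\lambda^{-\alpha},\qquad\delta\=2D/\lambda,\qquad c_k\=\kappa^k.
\end{equation*}
As $N\to+\infty$, we have $\lambda\sim2N^{1+\xi}$ and $\delta\sim1/N$. Since $(1+\xi)\alpha/2<1$ and $(1+\xi)\theta<\xi$, we can fix $N$ so large that
\begin{equation}\label{e: parameters}
\kappa\leq1/20,\qquad\delta\leq\sqrt\kappa/25,\qquad D\geq\lambda^\theta.
\end{equation}
This is the only place where $\alpha<2$ is used.

We work on $\widehat\Sigma\=\{0,\,1\}^\Z$ and identify each measure in $\cM$ with its invariant extension to $\widehat\Sigma$. Given $x\in\widehat\Sigma$, the value of a function $f$ \emph{at the site} $i\in\Z$ is $f\bigl(\sigma^{i-1}x\bigr)$.

\subsection{A hierarchy of words and tiles}\label{ss: tiles}

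\begin{definition}[Pairs]\label{d: pairs}
The only \emph{pair of level $0$} is $(0,\,01)$. A pair $(A,B)$ of level $k-1$ has $N$ \emph{children} of level $k$, namely the pairs $(A_j,B_j)$, $1\leq j\leq N$, where
\begin{equation*}
A_j\=B^{2jD}A^{\lambda-2jD}\quad\text{ and }\quad B_j\=B^{(2j+1)D}A^{\lambda-(2j+1)D}.
\end{equation*}
We regard the pairs as the vertices of a rooted tree. A \emph{label} is a pair together with one of its two words, and it is denoted by that word.
\end{definition}

All the exponents above are at least $2$, so each of $A_j$ and $B_j$ contains both $AA$ and $BB$. By induction, both words of a pair $(A,B)$ of level $k$ contain exactly $\lambda^k$ zeros, and
\begin{equation}\label{e: lengths}
\lambda^k\leq\abs{A}<\abs{B}\leq2\lambda^k,\qquad\abs{B}-\abs{A}=D^k,\qquad\abs{A}\equiv1\pmod D.
\end{equation}

\begin{definition}[Tiles]\label{d: tiles}
Let $x\in\widehat\Sigma$. A \emph{$0$-tile} of $x$ is an interval of $\Z$ on which $x$ reads $0$ or $01$ and which is immediately followed by the symbol $0$; it carries the corresponding label. For $k\geq1$, a \emph{$k$-tile} with label $U\in\{A_j,\,B_j\}$, where $(A_j,B_j)$ is a child of a pair $(A,B)$ of level $k-1$, is a union of $\lambda$ adjacent $(k-1)$-tiles with labels in $\{A,\,B\}$ that spell $U$ as in Definition~\ref{d: pairs}, and that is immediately followed by a $(k-1)$-tile with label $B$.
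\end{definition}

\begin{lemma}[Properties of tiles]\label{l: tiles}
For each $k\geq0$, the following hold:
\begin{enumerate}
\item Distinct $k$-tiles of $x$ are disjoint, and each has exactly one label.
\item Whether an interval is a $k$-tile with a given label depends only on the symbols in the interval and in the next $2\lambda^k$ sites.
\item If $k\geq1$, the label of a $k$-tile determines the symbols in the tile and in the next $\lambda^{k-1}$ sites.
\item In a bi-infinite concatenation of the words of one pair of level $k$, each of the concatenated words occupies a $k$-tile with the corresponding label.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $k=0$ is clear, and we argue by induction. Two $k$-tiles that intersect share a $(k-1)$-tile. Starting from that tile, both end at the first place where a tile labelled $A$ is followed by a tile labelled $B$. Hence they consist of the same $\lambda$ tiles, and the number of those labelled $B$ determines the label. This gives (i). Statements~(ii) and~(iii) hold because the $(k-1)$-tile following a $k$-tile has label $B$ and length between $\lambda^{k-1}$ and $2\lambda^{k-1}$. Statement~(iv) holds because $A_j$ and $B_j$ both begin with $B$.
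\end{proof}

\subsection{Construction of the potential}\label{ss: potential}

Let $(A,B)$ be a pair. For a word $U=B^iA^{\lambda-i}$ of one of its children, set
\begin{equation*}
t(U)\=i\abs{B}/\abs{U}-1/2\in[-1/2,1/2],\qquad t_j\=t(A_j).
\end{equation*}
With $r\=\abs{B}/\abs{A}\in[1,2]$, the number $t(U)+1/2$ is the image of $i/\lambda$ under $s\mapsto rs/(1+(r-1)s)$, which is an increasing $2$-Lipschitz map of $[0,1]$ onto itself. For $A_j$ we have $i/\lambda=j\delta$, and $1-N\delta\leq3\delta/2$. Consequently,
\begin{equation}\label{e: grid}
0<t(B_j)-t_j\leq\delta,\quad\text{ and every point of }[-1/2,1/2]\text{ is within }3\delta\text{ of some }t_j.
\end{equation}
For $U\in\{A_j,\,B_j\}$, define
\begin{equation*}
p(U)\=t_j^2/4-t_j\,t(U)/2\in[-1/4,1/4].
\end{equation*}
This is the tangent line to $-t^2/4$ at $t_j$, evaluated at $t(U)$. Put $p(U)\=0$ for the two labels of level $0$. For $k\geq0$ and $x\in\widehat\Sigma$, let
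\begin{equation*}
\phi_k(x)\=\begin{cases}
c_k\,p(U)&\text{if the site $1$ lies in a $k$-tile with label $U$},\\
-c_k&\text{if the site $1$ lies in no $k$-tile}.
\end{cases}
\end{equation*}
By (\ref{e: lengths}) and Lemma~\ref{l: tiles}~(ii), $\phi_k\circ\sigma^{2\lambda^k}$ depends only on $x_1,\,\ldots,\,x_{6\lambda^k}$. So by (\ref{e: synthesis}), we can define
\begin{equation*}
\phi_*\=\sum_{k\geq0}\phi_k\circ\sigma^{2\lambda^k}\in H_\alpha\quad\text{ and }\quad\cU\=\bigl\{\phi_*+g:\norm{g}_\alpha<\kappa^3/16\bigr\}.
\end{equation*}

Fix $\phi_*+g\in\cU$ for the rest of the section. Let $G_k(x)\=g\bigl(x|_{\lambda^{k-1}}0^\infty\bigr)$ for $k\geq1$, and set $g_0\=0$, $g_1\=G_1$, and $g_k\=G_k-G_{k-1}$ for $k\geq2$. Then $g=\sum_kg_k$. For $k\geq1$, the function $g_k$ depends only on the first $\lambda^{k-1}$ coordinates, and
\begin{equation}\label{e: gk}
\norm{g_k}_\infty\leq\kappa^{k-2}\norm{g}_\alpha\leq c_{k+1}/16.
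\end{equation}
Put $f_k\=\phi_k+g_k$ and $\Phi\=\sum_{k\geq0}f_k$. Every invariant measure gives the same integral to $\Phi$ as to $\phi_*+g$, so we work with $\Phi$ and write $Q\=Q(\phi_*+g)$. As $\kappa\leq1/20$,
\begin{equation}\label{e: tail}
\sum_{l>k}\norm{f_l}_\infty\leq2c_{k+1}\quad\text{ for all }k\geq0.
\end{equation}

By Lemma~\ref{l: tiles}~(iii) and induction, the average of $f_0+\cdots+f_k$ over the sites of a $k$-tile depends only on its label $U$. We denote it by $e(U)$. The average of $\Phi$ over the tile is within $2c_{k+1}$ of $e(U)$. Applying this to the periodic concatenation of $U$ (cf.~Lemma~\ref{l: tiles}~(iv)), we get
\begin{equation}\label{e: Q lower}
Q\geq e(U)-2c_{k+1}\quad\text{ for every label $U$ of level $k$}.
\end{equation}

\subsection{Control of the field}\label{ss: field}

\begin{definition}[Field and good pairs]
The \emph{field} of a pair $(A,B)$ of level $k$ is
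\begin{equation*}
h(A,B)\=(e(B)-e(A))/c_{k+1}.
\end{equation*}
The pair is \emph{competitive} if $\max\{e(A),\,e(B)\}\geq Q-2c_{k+1}$. It is \emph{good} if it and all its ancestors are competitive. A tile is good if its pair is good.
\end{definition}

At level $0$, we have $e(0)=e(01)=0$ and $Q\leq\sup\Phi\leq2c_1$. Thus the pair of level $0$ is good and has field $0$.

\begin{prop}[Good pairs have small field]\label{p: field}
Every good pair $(A,B)$ satisfies $\abs{h(A,B)}\leq1/4$.
\end{prop}

\begin{proof}
Let $(A,B)$ be a pair of level $k-1$ whose field $h$ satisfies $\abs{h}\leq1/4$, and let $(A_j,B_j)$ be a competitive child. By induction, it is enough to show that $\abs{h(A_j,B_j)}\leq1/4$.

Put $\bar e\=(e(A)+e(B))/2$. Let $1\leq i\leq N$ and $U\in\{A_i,\,B_i\}$. In a tile labelled $U$, the subtiles labelled $B$ cover the proportion $1/2+t(U)$ of the sites. Hence by (\ref{e: gk}),
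\begin{equation}\label{e: recursion}
\bigl|e(U)-\bar e-c_k\bigl(h\,t(U)+p(U)\bigr)\bigr|\leq c_{k+1}/16.
\end{equation}
Writing $d_i\=t_i-2h$ and completing the square, we have
\begin{equation}\label{e: square}
h\,t(U)+p(U)=h^2-d_i^2/4-d_i(t(U)-t_i)/2.
\end{equation}

Since $\abs{2h}\leq1/2$, by (\ref{e: grid}) we can choose $i$ with $\abs{d_i}\leq3\delta$. As $(A_j,B_j)$ is competitive, (\ref{e: Q lower}) gives $\max\{e(A_j),\,e(B_j)\}\geq e(A_i)-4c_{k+1}$. Inserting (\ref{e: recursion}) and~(\ref{e: square}) and dividing by $c_k$, we obtain
\begin{equation*}
d_j^2/4-\abs{d_j}\delta/2\leq9\delta^2/4+(4+1/8)\kappa.
\end{equation*}
Thus $(\abs{d_j}-\delta)^2\leq10\delta^2+17\kappa$, and (\ref{e: parameters}) yields $\abs{d_j}\leq5\sqrt\kappa$. Using (\ref{e: recursion}) and~(\ref{e: square}) once more,
\begin{equation*}
\abs{h(A_j,B_j)}\leq\frac{\abs{d_j}\delta}{2\kappa}+\frac18\leq\frac1{10}+\frac18<\frac14.\qedhere
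\end{equation*}
\end{proof}

\subsection{Structure of the maximizing measures}\label{ss: structure}

\begin{prop}[Ground states are fully tiled]\label{p: tiled}
Let $\mu$ be a maximizing measure for $\phi_*+g$. Then for $\mu$-a.e.\ $x\in\widehat\Sigma$ and every $k\geq0$, the $k$-tiles of $x$ partition $\Z$ and all belong to one pair.
\end{prop}

\begin{proof}
Let $x\in\widehat\Sigma$. The \emph{depth} of a site is the least $k\geq0$ such that the site lies in no good $k$-tile, and it is $+\infty$ if there is no such $k$. The \emph{cell} of a site of finite depth $k$ is defined to be
\begin{enumerate}[label=(\alph*)]
\item the $k$-tile containing the site, if there is one;
\item the good $(k-1)$-tile containing the site, if $k\geq1$ and no $k$-tile contains it;
\item the site itself, if $k=0$ and no $0$-tile contains it.
\end{enumerate}
All the subtiles of a tile belong to the same pair. Together with Lemma~\ref{l: tiles}~(i), this shows that all sites of a cell have the same depth and the same cell.

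\smallskip
\emph{Claim.} The average of $\Phi$ over each cell is strictly less than $Q$.
\smallskip

In case~(a), the pair of the tile is not good but its parent is. So the pair is not competitive, and the average is at most $e(U)+2c_{k+1}<Q$, where $U$ is the label of the tile.

In case~(b), let $(A,B)$ be the pair of the cell and let $\bar e\=(e(A)+e(B))/2$. By Proposition~\ref{p: field}, $e(A)$ and $e(B)$ are at most $\bar e+c_k/8$. Since $\phi_k=-c_k$ on the cell, the average of $\Phi$ is at most
\begin{equation*}
\bar e+c_k/8-c_k+(2+1/16)c_{k+1}.
\end{equation*}
On the other hand, (\ref{e: Q lower}) and~(\ref{e: recursion}) for the label $A_1$ give
\begin{equation*}
Q\geq\bar e-c_k/8-c_k/4-(2+1/16)c_{k+1}.
\end{equation*}
The claim follows in this case, as $(4+1/8)\kappa<1/2$.

In case~(c), the value of $\Phi$ is at most $-1+2\kappa$, whereas $Q\geq-2\kappa$ by (\ref{e: Q lower}). The claim is proved.

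\smallskip
For $0\leq k\leq+\infty$, let $Z_k$ be the set of $x$ for which the site $1$ has depth $k$. Let $k$ be finite. By the invariance of $\mu$, the integral of $\Phi$ over $Z_k$ does not change if $\Phi$ is replaced by its average over the cell of the site $1$. Hence $\int_{Z_k}(\Phi-Q)\dd\mu\leq0$, with strict inequality if $\mu(Z_k)>0$. The sites of depth greater than $k$ are those covered by the good $k$-tiles. Averaging over these tiles in the same way and using (\ref{e: Q lower}), we see that the integral of $\Phi-Q$ over $\bigcup_{k<l\leq+\infty}Z_l$ is at most $4c_{k+1}$. Letting $k\to+\infty$ gives $\int_{Z_{+\infty}}(\Phi-Q)\dd\mu\leq0$.

Since $\int(\Phi-Q)\dd\mu=0$, we conclude that $\mu(Z_k)=0$ for all finite $k$. So almost surely the $k$-tiles partition $\Z$ for every $k$. Finally, the subtiles of a $(k+1)$-tile and the $k$-tile that follows it belong to the same pair, so adjacent $k$-tiles always belong to the same pair.
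\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t: turbulence}]
(i) Let $\mu$ be an ergodic maximizing measure for $\phi_*+g\in\cU$. By ergodicity, the pair of level $k$ in Proposition~\ref{p: tiled} is almost surely constant. Denote it by $\bigl(A^{(k)},B^{(k)}\bigr)$.

Suppose that $f\circ\sigma=zf$ and $\abs{f}=1$ almost everywhere. Given $\epsilon>0$, choose a function $\tilde f$ that depends on $r$ consecutive coordinates and satisfies $\norm{f-\tilde f}_{L^1(\mu)}<\epsilon$. Let $U\in\bigl\{A^{(k)},\,B^{(k)}\bigr\}$. Every $(k+1)$-tile contains $UU$ and has length at most $2\lambda^{k+1}$. So for large $k$, the set on which $\tilde f\circ\sigma^{\abs{U}}=\tilde f$ has measure at least $\bigl(\lambda^k-r\bigr)\big/\bigl(2\lambda^{k+1}\bigr)\geq1/(4\lambda)$. On this set,
\begin{equation*}
\bigl|z^{\abs{U}}-1\bigr|=\bigl|f\circ\sigma^{\abs{U}}-f\bigr|\leq\abs{f-\tilde f}\circ\sigma^{\abs{U}}+\abs{f-\tilde f}.
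\end{equation*}
Integrating gives $\bigl|z^{\abs{U}}-1\bigr|\leq8\lambda\epsilon$. Therefore $z^{\abs{A^{(k)}}}\to1$ and $z^{\abs{B^{(k)}}}\to1$, and by (\ref{e: lengths}), $z^{D^k}\to1$.

Write $z^{D^k}=e^{2\pi is_k}$ with $s_k\to0$. Then $s_{k+1}=Ds_k$ for large $k$, which forces $s_k=0$ for large $k$. So $z$ is a root of unity whose order divides a power of $D$. It follows that $z^{\abs{A^{(k)}}}=1$ for large $k$. Since $\bigl|A^{(k)}\bigr|$ is coprime to $D$ by (\ref{e: lengths}), we get $z=1$. Hence $\mu$ is weakly mixing. Both symbols have positive frequency, so $\mu$ is not supported on a fixed point, and it is therefore nonatomic.

\smallskip
(ii) Let $\mu$ be any maximizing measure. By Proposition~\ref{p: tiled}, $\mu[0]\geq1/2$, and for each $k$ both words of some pair of level $k$ occur in $\supp\mu$. They contain the same number of zeros, and their lengths differ by $D^k$. Thus
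\begin{equation*}
\Delta_0\bigl(\mu,2\lambda^k\bigr)\geq D^k\mu[0]/2\geq\lambda^{\theta k}/4.
\end{equation*}
As $\Delta_0(\mu,n)$ is nondecreasing in $n$, statement~(ii) holds with $c\=(2\lambda)^{-\theta}/4$.
\end{proof}

\section{Density of linear recurrence}\label{s: recurrence}

In this section and the next, we fix $\alpha>1$, $\phi\in H_\alpha$, and $\epsilon>0$, and we look for a potential within $O(\epsilon)$ of $\phi$ that has the properties in Theorem~\ref{t: order}. A candidate is defined in Subsection~\ref{ss: convex}. We dispose of the periodic alternative in Subsection~\ref{ss: locking} and prove linear recurrence in Subsection~\ref{ss: returns}. The notation of Section~\ref{s: turbulence} is no longer in force.

\subsection{A convex perturbation at all scales}\label{ss: convex}

Fix $\gamma\in(0,1)$ with $1+\gamma<\alpha$. For $s,\,s'\geq0$, define
\begin{equation*}
\Theta(s)\=\int_0^s\!\frac{r^\gamma}{1+r^\gamma}\dd r\quad\text{ and }\quad b(s',s)\=\Theta(s')-\Theta(s)-\Theta'(s)(s'-s).
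\end{equation*}
The function $\Theta$ is strictly convex, so $b(s',s)>0$ unless $s'=s$. Since $0\leq\Theta(s)\leq s$, the series in
\begin{equation*}
J(\nu)\=\int\!\phi\dd\nu+\epsilon\sum_{m\in\Dy}m^{-\alpha-1}\sum_{\abs{w}=m}\Theta(m\nu[w])
\end{equation*}
converges uniformly on $\cM$. Hence $J$ is weak$^*$ continuous. We fix a maximizer $\mu\in\cM$ of $J$, and set $K\=\supp\mu$ and
\begin{equation*}
\psi(x)\=\phi(x)+\epsilon\sum_{m\in\Dy}m^{-\alpha}\,\Theta'\bigl(m\mu[x|_m]\bigr).
\end{equation*}
By (\ref{e: synthesis}),
\begin{equation}\label{e: psi close}
\norm{\psi-\phi}_\alpha\leq C(\alpha,2,1)\,\epsilon.
\end{equation}
For $\nu\in\cM$ and $m\in\Dy$, denote
\begin{equation*}
\gap(\nu)\=\int\!\psi\dd\mu-\int\!\psi\dd\nu\quad\text{ and }\quad R_m(\nu)\=\frac1m\sum_{\abs{w}=m}b(m\nu[w],m\mu[w]).
\end{equation*}

\begin{prop}[Multiscale gap]\label{p: gap}
For every $\nu\in\cM$,
\begin{equation}\label{e: gap}
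\gap(\nu)\geq\epsilon\sum_{m\in\Dy}m^{-\alpha}R_m(\nu).
\end{equation}
In particular, $\mu$ is the unique $\psi$-maximizing measure, and it is ergodic.
\end{prop}

\begin{proof}
By the definitions, $J(\nu)-J(\mu)=-\gap(\nu)+\epsilon\sum_mm^{-\alpha}R_m(\nu)$, and the left-hand side is nonpositive. If $\nu\neq\mu$, then some $R_m(\nu)$ is positive. A unique maximizing measure is an extreme point of $\cM$, so it is ergodic.
\end{proof}

From now on, $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\alpha$, $\gamma$, $\phi$, $\epsilon$, and $\mu$.

\subsection{Closing, cutting, and locking}\label{ss: locking}

We recall the standard construction of a sub-action (cf.~\cite{Bou01}). Write $Q\=Q(\psi)$ and $V_n\=\sum_{k>n}\var_k\psi$. Comparing $Wx$ with $W^\infty$ shows that $S_{\abs{W}}(\psi-Q)(Wx)\leq V_0$ for each word $W$ and each $x\in\Sigma$. Hence
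\begin{equation*}
u(x)\=\sup\bigl\{S_{\abs{W}}(\psi-Q)(Wx):W\text{ is a word, possibly empty}\bigr\}
\end{equation*}
is finite, $\var_nu\leq V_n$, and
\begin{equation*}
\overline\psi\=\psi-Q+u-u\circ\sigma\leq0.
\end{equation*}
We have $\int\!\overline\psi\dd\nu=-\gap(\nu)$, so $\overline\psi$ vanishes on $K$. Fix $L>0$ with $3V_n\leq Ln^{1-\alpha}$ for all $n\in\N$. Then
\begin{equation}\label{e: distortion}
\bigl|S_q\overline\psi(x)-S_q\overline\psi(y)\bigr|\leq Ln^{1-\alpha}\quad\text{ whenever }x|_{q+n}=y|_{q+n}.
\end{equation}

\begin{rem}\label{r: stable}
The same construction shows that every potential in $H_\alpha$ is cohomologous to a constant on the support of each of its maximizing measures. So if $\nu$ maximizes both $f$ and $f+t\one_{[0]}$ for some $f\in H_\alpha$ and $t\neq0$, then $\one_{[0]}-\nu[0]$ is a continuous coboundary on $\supp\nu$, and $e^{2\pi i\nu[0]}$ is an eigenvalue.
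\end{rem}

The \emph{action} of a nonempty word $W$ is $a(W)\=\abs{W}\gap(\nu_W)=-S_{\abs{W}}\overline\psi(W^\infty)\geq0$.

\begin{lemma}[Closing and cutting]\label{l: closing}
Let $n\in\N$.
\begin{enumerate}
\item Suppose that $x\in K$, $q\in\N$, and $(\sigma^qx)|_n=x|_n$. Then $W\=x|_q$ satisfies $W^\infty|_{q+n}=x|_{q+n}$ and $a(W)\leq Ln^{1-\alpha}$.
\item Suppose that the words $\bigl(\sigma^iW^\infty\bigr)\big|_n$, $0\leq i<\abs{W}$, are not all distinct. Then there is a nonempty word $W'$ with $\abs{W'}\leq\abs{W}/2$ and $a(W')\leq a(W)+Ln^{1-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in\Sigma$ satisfies $(\sigma^qx)|_n=x|_n$, then $x|_{q+n}$ has period $q$, and (\ref{e: distortion}) gives $a(x|_q)\leq-S_q\overline\psi(x)+Ln^{1-\alpha}$. For $x\in K$, this is (i). In (ii), two positions carrying the same word divide the cycle into two arcs. Apply the inequality to the shorter arc, along which the sum of $-\overline\psi$ is at most $a(W)$.
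\end{proof}

\begin{lemma}[Locking]\label{l: locking}
There exists $a_0>0$ with the following property. Suppose that $1\leq s\leq\abs{W}$, that $a(W)\leq a_0s^{1-\alpha}$, and that the words $\bigl(\sigma^iW^\infty\bigr)\big|_s$, $0\leq i<\abs{W}$, are distinct. Then $\nu_W$ is the unique maximizing measure of a potential $\psi'$ with $\norm{\psi'-\psi}_\alpha\leq(1+2^\alpha)\epsilon$.
\end{lemma}

\begin{proof}
Choose $M\in\N$, and then $a_0>0$, so that $LM^{1-\alpha}+(M+1)a_0\leq\epsilon/4$. Write $q\=\abs{W}$ and $\rho\=a(W)/q\leq\epsilon s^{-\alpha}/4$. Let $E$ be the set of $x$ such that $x|_{2s}$ does not occur in $W^\infty$. The potential $\psi'\=\psi-\epsilon s^{-\alpha}\one_E$ satisfies the required norm bound. It has the same maximizing measures as
\begin{equation*}
F\=\overline\psi+\rho-\epsilon s^{-\alpha}\one_E,
\end{equation*}
and $\int\!F\dd\nu_W=0$. It suffices to show that $\int\!F\dd\nu<0$ for each ergodic $\nu\neq\nu_W$.

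A word of length $s$ determines its position in $W^\infty$ modulo $q$. So a longer word occurs in $W^\infty$ if and only if all its factors of length $s+1$ do. In particular, $\nu(E)>0$. Take a $\nu$-generic point $x$, and call a time $i$ \emph{bad} if $\sigma^ix\in E$ and \emph{regular} otherwise. A factor of length $s+1$ that does not occur in $W^\infty$ makes $s$ consecutive times bad. Thus every maximal interval of bad times, except possibly the first, has length at least $s$. The maximal intervals of regular times therefore occur with frequency at most $\nu(E)/s$.

On a maximal regular interval, $x$ agrees with a shift of $W^\infty$. Write the length of the interval as $jq+r$, where $0\leq r<Ms+q$ and either $j=0$ or $r\geq Ms$. By (\ref{e: distortion}), the sum of $\overline\psi+\rho$ over the first $jq$ times is at most $L(Ms)^{1-\alpha}$. The sum over the last $r$ times is at most $r\rho\leq(M+1)a(W)$. So the sum of $F$ over the interval is at most $\epsilon s^{1-\alpha}/4$. At each bad time, $F\leq-3\epsilon s^{-\alpha}/4$. We conclude that $\int\!F\dd\nu\leq-\epsilon s^{-\alpha}\nu(E)/2<0$.
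\end{proof}

If Lemma~\ref{l: locking} applies to some $W$ and $s$, then we have found a periodic ground state. Until the end of Subsection~\ref{ss: extrapolation}, we assume the opposite:
\begin{equation}\label{e: no locking}
\text{no word $W$ and integer $s$ satisfy the hypotheses of Lemma~\ref{l: locking}.}
\end{equation}
For $n\in\N$, define
\begin{equation*}
q(n)\=\min\bigl\{\abs{W}:W\text{ is a nonempty word with }a(W)\leq Ln^{1-\alpha}\bigr\}.
\end{equation*}
This is finite by Poincar\'e recurrence and Lemma~\ref{l: closing}~(i). By the same lemma, two occurrences of a word $w$ in a point of $K$ are at least $q(\abs{w})$ apart. Hence
\begin{equation}\label{e: mass upper}
\mu[w]\leq1/q(\abs{w}).
\end{equation}

\begin{lemma}[Separation and doubling]\label{l: separation}
The following hold:
\begin{enumerate}
\item $q(n)\geq cn$ for all $n\in\N$.
\item Two occurrences of a word $w\in\fL_n(K)$ in an arbitrary sequence are at least $cn$ apart. In particular, each word in $\fL_{3n}(K)$ has at least $cn$ distinct factors of length $2n$.
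\item There exists $M_1\in\Dy$ such that $q(M_1n)\geq2q(n)$ for all $n\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $W$ is not a proper power, then (\ref{e: no locking}) with $s=\abs{W}$ gives $a(W)>a_0\abs{W}^{1-\alpha}$. Since $a\bigl(W^k\bigr)=ka(W)$, this inequality holds for all nonempty words, and (i) follows.

(ii) If two occurrences are $q\leq n/2$ apart, then $w$ has period $q$. So a point $x\in K\cap[w]$ satisfies $(\sigma^qx)|_{n-q}=x|_{n-q}$, and (i) and Lemma~\ref{l: closing}~(i) give $q\geq c(n-q)\geq cn/2$. The last assertion follows by applying this to words of length $2n$.

(iii) Choose $M_0\in\N$ with $2M_0^{1-\alpha}\leq1$, and put $s\=M_0n$. Let $W$ realize $q(M_1n)$. If $M_1\geq M_0$ is large enough, independently of $n$, then $\abs{W}\geq s$ by (i), and $a(W)\leq a_0s^{1-\alpha}$. By (\ref{e: no locking}) and Lemma~\ref{l: closing}~(ii), there is a word $W'$ with $\abs{W'}\leq\abs{W}/2$ and $a(W')\leq2Ls^{1-\alpha}\leq Ln^{1-\alpha}$.
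\end{proof}

\subsection{Frequencies and return times}\label{ss: returns}

By (\ref{e: gap}), for each nonempty word $W$ and each $m\in\Dy$,
\begin{equation}\label{e: R upper}
R_m(\nu_W)\leq Cm^\alpha a(W)/\abs{W}.
\end{equation}
We compare this with two lower bounds.

\begin{lemma}[Cost of an excess and of a deficit]\label{l: cost}
Let $m\in\Dy$.
\begin{enumerate}
\item Let $\abs{W}=q$, and let $\cV$ be a set of words $w$ of length $m$ that occur in $W^\infty$ and satisfy $\mu[w]\leq1/(2q)$. Then $R_m(\nu_W)\geq c\min\{m/q,\,1\}^\gamma\sum_{w\in\cV}\nu_W[w]$.
\item For each $\nu\in\cM$, we have $R_m(\nu)\geq cm\sum_{\abs{w}=m}(\mu[w]-\nu[w])_+^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{e: mass upper}) and Lemma~\ref{l: separation}~(i), there is a constant $C_0\geq1$ with $\abs{w}\mu[w]\leq C_0$ for all $w$. The function $\Theta''(s)=\gamma s^{\gamma-1}(1+s^\gamma)^{-2}$ is decreasing, so for $s\neq s'$,
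\begin{equation*}
b(s',s)\geq\tfrac12\Theta''(\max\{s,\,s'\})(s'-s)^2.
\end{equation*}
For $s'\leq s\leq C_0$, this gives $b(s',s)\geq c(s-s')^2$, and (ii) follows.

Now let $s\leq C_0$ and $s'\geq2s$. If $s'\leq2C_0$, the same inequality gives $b(s',s)\geq c(s')^{1+\gamma}$. By convexity, $b(s',s)/s'$ is increasing in $s'>s$, so $b(s',s)\geq cs'$ if $s'\geq2C_0$. In both cases, $b(s',s)\geq cs'\min\{s',\,1\}^\gamma$. This proves (i), since $\nu_W[w]\geq1/q\geq2\mu[w]$ for all $w\in\cV$.
\end{proof}

\begin{lemma}[Short cycles and frequent words]\label{l: short}
For each $n\in\Dy$, we have $q(n)\leq Cn$, and there is a word $w$ of length $n$ with $\mu[w]\geq c/n$.
\end{lemma}

\begin{proof}
Let $W$ realize $q\=q(n)$, and put $m\=M_1n$. By (\ref{e: mass upper}) and Lemma~\ref{l: separation}~(iii), every word $w$ of length $m$ has $\mu[w]\leq1/(2q)$. Lemma~\ref{l: cost}~(i) and~(\ref{e: R upper}) give
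\begin{equation*}
c\min\{m/q,\,1\}^\gamma\leq R_m(\nu_W)\leq Cm/q.
\end{equation*}
As $\gamma<1$, we get $q\leq Cn$.

Next let $M\in\Dy$, and let $W$ realize $q\=q(Mn)$, so that $cMn\leq q\leq CMn$. If every word $w$ of length $n$ had $\mu[w]\leq1/(2q)$, then the same two estimates would give $cM^{-\gamma}\leq R_n(\nu_W)\leq CM^{-\alpha}$, with constants independent of $M$ and $n$. This fails for a sufficiently large fixed $M$, which proves the second assertion.
\end{proof}

\begin{lemma}[Frequent words return quickly]\label{l: return}
Let $\beta>0$ and $m\in\Dy$. Let $z$ be a word of length $3m$ with $\mu[z]\geq\beta/m$, and let $w$ be its middle third. Then consecutive occurrences of $w$ in a point of $K$ are at most $C_\beta m$ apart, where $C_\beta$ does not depend on $m$ or $z$.
\end{lemma}

\begin{proof}
Suppose that two consecutive occurrences are $q\geq2m/\beta$ apart. Lemma~\ref{l: closing}~(i) provides a word $W$ of length $q$ with $a(W)\leq Lm^{1-\alpha}$ and $\nu_W[w]=1/q$. Every factor $v$ of $z$ of length $2m$ contains $w$, so
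\begin{equation*}
\mu[v]-\nu_W[v]\geq\mu[z]-\nu_W[w]\geq\beta/(2m).
\end{equation*}
There are at least $cm$ distinct such factors by Lemma~\ref{l: separation}~(ii). Thus Lemma~\ref{l: cost}~(ii) and~(\ref{e: R upper}) give $c\beta^2\leq R_{2m}(\nu_W)\leq Cm/q$, which bounds $q/m$.
\end{proof}

\begin{prop}[Linear recurrence]\label{p: recurrence}
Every $w\in\fL_n(K)$ satisfies $\mu[w]\geq c/n$. Moreover, $\card\fL_n(K)\leq Cn$, and $K$ is infinite and linearly recurrent.
\end{prop}

\begin{proof}
Fix a $\mu$-generic point $x\in K$. It contains every word of $K$ infinitely often.

Let $m\in\Dy$. By Lemma~\ref{l: short}, some word of length $4m$, and hence its prefix of length $3m$, has measure at least $c/m$. By Lemma~\ref{l: return}, some word of length $m$ recurs in $x$ with gaps at most $Cm$. Let $z\in\fL(K)$ have length at most $m$. Then $z$ has an occurrence in $x$ that starts within one of these gaps. Closing that gap by Lemma~\ref{l: closing}~(i), we obtain a word $W$ such that
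\begin{equation}\label{e: cycle through z}
z\text{ occurs in }W^\infty,\qquad cm\leq\abs{W}\leq Cm,\qquad a(W)\leq Lm^{1-\alpha}.
\end{equation}

Now let $n\in\Dy$ and $w\in\fL_n(K)$. By the invariance of $\mu$, the word $w$ is the middle third of some $z\in\fL_{3n}(K)$. Take $W$ as in (\ref{e: cycle through z}) with $m\=Mn$, where $M\in\Dy$ and $M\geq4$. Suppose that $\mu[w]\leq1/(2\abs{W})$. Then Lemma~\ref{l: cost}~(i) applies to the set $\cV$ of factors of $z$ of length $2n$, and $\sum_{v\in\cV}\nu_W[v]\geq cn/\abs{W}$ by Lemma~\ref{l: separation}~(ii). Together with (\ref{e: R upper}), this gives
\begin{equation*}
cM^{-1-\gamma}\leq R_{2n}(\nu_W)\leq CM^{-\alpha},
\end{equation*}
with constants independent of $M$. Since $1+\gamma<\alpha$, this fails for a sufficiently large fixed $M$. Hence $\mu[w]\geq c/n$. Every word of $K$ extends to a word of $K$ of dyadic length at most twice its own, so the bound holds for all $n\in\N$. The bound on $\card\fL_n(K)$ follows.

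Lemma~\ref{l: return} now applies, with one value of $\beta$, to every word of $K$ of dyadic length. So each word in $\fL_n(K)$ recurs in $x$ with gaps at most $Cn$, and $K$ is linearly recurrent. By Lemma~\ref{l: separation}~(ii), $K$ contains no periodic point, so it is infinite.
\end{proof}

\section{Discrepancy and long-range order}\label{s: order}

We keep the setting of Section~\ref{s: recurrence}. So far we have used (\ref{e: gap}) one scale at a time. In Subsection~\ref{ss: extrapolation} we use the whole sum, and in Subsection~\ref{ss: conclusion} we complete the proofs.

\subsection{Extrapolation across scales}\label{ss: extrapolation}

Fix a nonempty word $v$. Let $g\=\one_{[v]}-\mu[v]$, and let $m_0$ be the least element of $\Dy$ with $m_0\geq\max\{\abs{v},\,2\}$. We write $C_v$ for constants that may also depend on $v$. For $n\in\Dy$, define
\begin{equation*}
\cM_n\=\{\nu\in\cM:\nu[w]=0\text{ for all }w\in\{0,\,1\}^n\smallsetminus\fL_n(K)\}\quad\text{ and }\quad y_n\=\sup_{\nu\in\cM_n}\Bigl|\int\!g\dd\nu\Bigr|.
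\end{equation*}
Both $\cM_n$ and $y_n$ are nonincreasing in $n$. If $n\geq2$ and $\nu\in\cM_n$, then $\nu$-a.e.\ point agrees with a point of $K$ in its first $n$ symbols. So $S_{n/2}\overline\psi\geq-L(n/2)^{1-\alpha}$ holds $\nu$-a.e.\ by (\ref{e: distortion}), and therefore
\begin{equation}\label{e: gap upper}
\gap(\nu)\leq Cn^{-\alpha}\quad\text{ for all }\nu\in\cM_n.
\end{equation}

\begin{lemma}[Extrapolation]\label{l: extrapolation}
Let $m\in\Dy$ with $m\geq m_0$, and let $\nu\in\cM_m$. Then $\bigl(\int\!g\dd\nu\bigr)^2\leq Cy_m^2R_{2m}(\nu)$.
\end{lemma}

\begin{proof}
Let $w\in\fL_m(K)$. For a word $z$ of length $2m$, let $N_w(z)$ be the number of occurrences of $w$ in $z$ that start in the first $m$ positions. By Lemma~\ref{l: separation}~(ii), $N_w(z)\leq C$. By invariance,
\begin{equation*}
m(\mu[w]-\nu[w])=\sum_{\abs{z}=2m}N_w(z)(\mu[z]-\nu[z])\leq C\sum_{z\in\fL_{2m}(K)}(\mu[z]-\nu[z])_+\leq CR_{2m}(\nu)^{1/2}.
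\end{equation*}
The last step uses the Cauchy--Schwarz inequality, the bound $\card\fL_{2m}(K)\leq Cm$, and Lemma~\ref{l: cost}~(ii). Since $m\mu[w]\geq c$ by Proposition~\ref{p: recurrence}, we obtain
\begin{equation*}
\nu[w]\geq(1-t)\mu[w]\quad\text{ for all }w\in\fL_m(K),\quad\text{ where }t\=CR_{2m}(\nu)^{1/2}.
\end{equation*}

If $t=0$, then $\nu$ and $\mu$ agree on words of length $m$, and $\int\!g\dd\nu=0$. Otherwise, consider the numbers
\begin{equation*}
\pi(w)\=\mu[w]+(\nu[w]-\mu[w])/t,\qquad\abs{w}=m.
\end{equation*}
They are nonnegative, sum to $1$, and vanish outside $\fL_m(K)$. Their marginals on the first $m-1$ symbols and on the last $m-1$ symbols coincide. So there is a stationary $(m-1)$-step Markov measure $\nu'$ with $\nu'[w]=\pi(w)$ for $\abs{w}=m$, and $\nu'\in\cM_m$. As $\abs{v}\leq m$, we conclude that $\bigl|\int\!g\dd\nu\bigr|=t\bigl|\int\!g\dd\nu'\bigr|\leq ty_m$.
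\end{proof}

\begin{prop}[Decay of frequency deviations]\label{p: decay}
There exists $\eta>0$, independent of $v$, such that $y_n\leq C_vn^{-\alpha/2-\eta}$ for all $n\in\Dy$.
\end{prop}

\begin{proof}
We may assume that $y_n>0$ for all $n$, since otherwise $y_n$ is eventually zero. Put $\zeta_m\=m^{-\alpha}y_m^{-2}$, and for $n\in\Dy$ with $n\geq m_0$, let $T_n$ be the sum of $\zeta_m$ over $m\in\Dy$ with $m_0\leq m\leq n$. For each $\nu\in\cM_n$, Lemma~\ref{l: extrapolation}, (\ref{e: gap}), and~(\ref{e: gap upper}) give
\begin{equation*}
T_n\Bigl(\int\!g\dd\nu\Bigr)^2\leq C\sum_{m\in\Dy}m^{-\alpha}R_{2m}(\nu)\leq C\gap(\nu)\leq Cn^{-\alpha}.
\end{equation*}
Taking the supremum over $\nu$, we find a constant $C_1$, independent of $v$, with $T_n\leq C_1\zeta_n$. It follows that
\begin{equation*}
T_{2n}=T_n+\zeta_{2n}\geq T_n+T_{2n}/C_1\geq(1+1/C_1)T_n.
\end{equation*}
Define $\eta$ by $2^{2\eta}=1+1/C_1$. Then $\zeta_n\geq T_n/C_1\geq(n/m_0)^{2\eta}\zeta_{m_0}/C_1$, which is the desired estimate.
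\end{proof}

\subsection{Proofs of the density theorems}\label{ss: conclusion}

We pass from return sums to transfer functions through first entrance times, as is customary for linearly recurrent systems (cf.~\cite{CDHM03}).

\begin{proof}[\bf Proof of Theorem~\ref{t: order}]
Recall that $\phi\in H_\alpha$ and $\epsilon>0$ are arbitrary. By (\ref{e: psi close}), it suffices to verify the conclusions for $\psi$, or for a potential $\psi'$ given by Lemma~\ref{l: locking}.

If (\ref{e: no locking}) fails, then such a $\psi'$ exists, and its unique maximizing measure is periodic. A periodic orbit is linearly recurrent, and every function of mean zero on it is a coboundary. So all the conclusions hold for $\psi'$.

Now assume (\ref{e: no locking}). By Propositions~\ref{p: gap} and~\ref{p: recurrence}, $\mu$ is the unique $\psi$-maximizing measure, and $K$ is infinite and linearly recurrent. In particular, $K$ is minimal and has no isolated points. Let $\theta\=1-\alpha/2-\eta$, with $\eta$ from Proposition~\ref{p: decay}. If $\alpha<2$, we decrease $\eta$ so that $\theta>0$. Fix $v$, and let $g$ and $m_0$ be as in Subsection~\ref{ss: extrapolation}. Below, $n$ ranges over the elements of $\Dy$ with $n\geq m_0$.

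Suppose that $x\in K$ and $(\sigma^qx)|_n=x|_n$ for some $q\in\N$. By Lemma~\ref{l: closing}~(i), the word $W\=x|_q$ satisfies $\nu_W\in\cM_n$ and $S_qg(x)=q\int\!g\dd\nu_W$. Hence by Proposition~\ref{p: decay},
\begin{equation}\label{e: return sums}
\abs{S_qg(x)}\leq qy_n\leq C_v(q/n)\,n^\theta.
\end{equation}

Fix $x^*\in K$. For $x\in K$, define
\begin{equation*}
\tau_n(x)\=\min\bigl\{i\geq0:\bigl(\sigma^ix\bigr)\big|_n=x^*|_n\bigr\}\quad\text{ and }\quad U_n(x)\=S_{\tau_n(x)}g(x).
\end{equation*}
By linear recurrence, $\tau_n\leq\tau_{2n}\leq Cn$, and $U_n$ is continuous on $K$. The word $x^*|_n$ occurs in $x$ at both times $\tau_n(x)$ and $\tau_{2n}(x)$. So (\ref{e: return sums}) gives
\begin{equation}\label{e: increments}
\norm{U_{2n}-U_n}_\infty\leq C_vn^\theta.
\end{equation}

\smallskip
(i) Let $\alpha<2$. Summing (\ref{e: increments}) gives $\norm{U_n}_\infty\leq C_vn^\theta$. Let $x\in K$ and $1\leq j\leq n$, and put $q\=j+\tau_n\bigl(\sigma^jx\bigr)-\tau_n(x)\in[0,Cn]$. Then
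\begin{equation*}
S_jg(x)=U_n(x)-U_n\bigl(\sigma^jx\bigr)+S_qg\bigl(\sigma^{\tau_n(x)}x\bigr).
\end{equation*}
The last sum runs between two occurrences of $x^*|_n$, so (\ref{e: return sums}) applies to it. Thus $\Delta_v(\mu,n)\leq C_vn^\theta$. By monotonicity, the bound extends to all $n\in\N$.

\smallskip
(ii) Let $\alpha\geq2$. Then $\theta<0$, so by (\ref{e: increments}), $U_n$ converges uniformly to some $U\in C(K,\R)$. If $x\in K\smallsetminus\{x^*\}$, then for large $n$ we have $\tau_n(x)=1+\tau_n(\sigma x)$, and thus $U_n(x)=g(x)+U_n(\sigma x)$. So $g=U-U\circ\sigma$ on $K\smallsetminus\{x^*\}$, and by continuity on all of $K$. Since $\one_{[v]}$ is integer-valued, $e^{2\pi iU}\circ\sigma=e^{2\pi i\mu[v]}e^{2\pi iU}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t: exponent}]
If $\theta\geq\max\{0,\,1-\alpha/2\}$, then density follows from Theorem~\ref{t: order}. If $0\leq\theta<1-\alpha/2$, then Theorem~\ref{t: turbulence}~(ii), applied with an exponent in $(\theta,1-\alpha/2)$, gives a nonempty open set in which no maximizing measure satisfies $\Delta_0(\mu,n)=O\bigl(n^\theta\bigr)$.
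\end{proof}

\begin{rem}
To deduce statement~(i) of the first theorem in the introduction for $\alpha\geq2$, take $v=0$ in Theorem~\ref{t: order}~(ii). Either $\mu$ is supported on a fixed point, or $0<\mu[0]<1$ and $e^{2\pi i\mu[0]}$ is an eigenvalue different from $1$. For $\alpha<2$, density is excluded by Theorem~\ref{t: turbulence}~(i).
\end{rem}

\begin{thebibliography}{CDHM03}

\bibitem[As66]{As66} E.~Asplund, Farthest points in reflexive locally uniformly rotund Banach spaces. \emph{Israel J. Math.} 4 (1966), 213--216.

\bibitem[BR93]{BR93} D.~Berend and C.~Radin, Are there chaotic tilings? \emph{Comm. Math. Phys.} 152 (1993), 215--219.

\bibitem[BD96]{BD96} C.~Bonatti and L.~J.~D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms. \emph{Ann. of Math.} 143 (1996), 357--396.

\bibitem[Bou01]{Bou01} T.~Bousch, La condition de Walters. \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 287--311.

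\bibitem[BKL23]{BKL23} J.~Buzzi, B.~Kloeckner, and R.~Leplaideur, Nonlinear thermodynamical formalism. \emph{Ann. H. Lebesgue} 6 (2023).

\bibitem[Ch69]{Ch69} R.~V.~Chacon, Weakly mixing transformations which are not strongly mixing. \emph{Proc. Amer. Math. Soc.} 22 (1969), 559--562.

\bibitem[Co16]{Co16} G.~Contreras, Ground states are generically a periodic orbit. \emph{Invent. Math.} 205 (2016), 383--412.

\bibitem[CDHM03]{CDHM03} M.~I.~Cortez, F.~Durand, B.~Host, and A.~Maass, Continuous and measurable eigenfunctions of linearly recurrent dynamical Cantor systems. \emph{J. London Math. Soc.} 67 (2003), 790--804.

\bibitem[DK78]{DK78} F.~M.~Dekking and M.~Keane, Mixing properties of substitutions. \emph{Z. Wahrsch. Verw. Gebiete} 42 (1978), 23--33.

\bibitem[EM92]{EM92} A.~C.~D.~van Enter and J.~Mi\k{e}kisz, How should one define a (weak) crystal? \emph{J. Stat. Phys.} 66 (1992), 1147--1153.

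\bibitem[EM20]{EM20} A.~C.~D.~van Enter and J.~Mi\k{e}kisz, Typical ground states for large sets of interactions. \emph{J. Stat. Phys.} 181 (2020); arXiv:2009.02586.

\bibitem[GSZ25]{GSZ25} R.~Gao, W.~Shen, and R.~Zhang, Typicality of periodic optimization over an expanding circle map. arXiv:2501.10949.

\bibitem[HKL26]{HKL26} Z.~Hao, I.~Koval, and Z.~Li, Prevalence of the periodicity of maximizing measures. arXiv:2611.34744.

\bibitem[HLMXZ]{HLMXZ} W.~Huang, Z.~Lian, X.~Ma, L.~Xu, and Y.~Zhang, Ergodic optimization theory for a class of typical maps. arXiv:1904.01915.

\bibitem[HO96]{HO96} B.~R.~Hunt and E.~Ott, Optimal periodic orbits of chaotic systems. \emph{Phys. Rev. Lett.} 76 (1996), 2254--2257.

\bibitem[Je19]{Je19} O.~Jenkinson, Ergodic optimization in dynamical systems. \emph{Ergodic Theory Dynam. Systems} 39 (2019), 2593--2618.

\bibitem[JLS26]{JLS26} Y.~Jiang, Z.~Li, and Y.~Sun, Typical periodic optimization and freezing phase transition: Dini potentials and beyond. arXiv:2610.31327.

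\bibitem[Mi97]{Mi97} J.~Mi\k{e}kisz, Stable quasicrystalline ground states. \emph{J. Stat. Phys.} 88 (1997), 691--711.

\bibitem[Mi26]{Mi26} J.~Mi\k{e}kisz, Fluctuations of local patterns in non-periodic uniquely ergodic systems. arXiv:2611.16685.

\bibitem[Mo10]{Mo10} I.~D.~Morris, Ergodic optimization for generic continuous functions. \emph{Discrete Contin. Dyn. Syst.} 27 (2010), 383--388.

\bibitem[Ra87]{Ra87} C.~Radin, Low temperature and the origin of crystalline symmetry. \emph{Internat. J. Modern Phys. B} 1 (1987), 1157--1191.

\bibitem[Ra91]{Ra91} C.~Radin, Disordered ground states of classical lattice models. \emph{Rev. Math. Phys.} 3 (1991), 125--135.

\bibitem[Ru82]{Ru82} D.~Ruelle, Do turbulent crystals exist? \emph{Physica A} 113 (1982), 619--623.

\bibitem[YH99]{YH99} G.~Yuan and B.~R.~Hunt, Optimal orbits of hyperbolic systems. \emph{Nonlinearity} 12 (1999), 1207--1224.

\end{thebibliography}

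\end{document}
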